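\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{remark}[defi]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\eps{\varepsilon}

\title[Nodal solutions for the Schr\"odinger-Poisson-Slater problem]{Radial solutions with prescribed nodes for the Schr\"odinger-Poisson-Slater problem: the full range of exponents and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Schr\"odinger-Poisson-Slater system with nonlinearity $|u|^{q-1}u$, in $\R^3$ and in balls. For every $q\in(2,5)$, every positive coupling constant and every $k\ge0$ we find a radial solution with exactly $k$ changes of sign. In $\R^3$ this range of exponents is optimal. The zero mass case is included.

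We also show that the number of nodes does not determine the solution. If $2<q<7/3$, the number of radial solutions in $\R^3$ with exactly $k$ changes of sign tends to infinity with $k$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Schr\"odinger-Poisson-Slater (SPS) system
\begin{equation}\label{SPS}
\left\{\begin{array}{ll}
-\Delta u+\omega u+\lambda\phi u-|u|^{q-1}u=0&\mbox{ in }\R^3,\\
-\Delta\phi=u^2&\mbox{ in }\R^3,\\
\lim_{|x|\to\infty}\phi(x)=0,
\end{array}\right.
\end{equation}
where $\lambda>0$ and $\omega\ge0$. A solution is always a classical one with $u\in H^1(\R^3)$, so that $\phi=\phi_u:=\frac1{4\pi|x|}*u^2$. The system is a mean field model for electrons, in which $\phi$ describes the Coulomb repulsion and the power replaces the exchange term of the Hartree-Fock equations.

For $\omega=\lambda=1$ there is no nontrivial solution if $1<q\le2$ or $q\ge5$ (see \cite{Ruiz,DM}). For $q\in(2,5)$ there are a positive radial solution \cite{Ruiz} and infinitely many radial solutions \cite{AR}. The zero mass case $\omega=0$ is treated in \cite{IR}.

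Radial solutions with a prescribed number of nodes were obtained by Ianni \cite{Ianni} for $q\in[3,5)$, using the parabolic flow, and by Kim and Seok \cite{KS} for $q\in(3,5)$, using a gluing method. See also \cite{TGW} for $q=3$ with a potential. The range $q\in(2,3)$ is left open in \cite{Ianni}. There the Coulomb term has higher homogeneity than the power, and a bound on the energy gives no evident bound on Palais-Smale sequences. In this range infinitely many sign-changing solutions are known, with no control on the number of nodes: see Liu, Wang and Zhang \cite{LWZ} for coercive potentials and Guo and Wang \cite{GW} for constant ones. For small $\lambda$ and non-autonomous coefficients, Sun and Wu \cite{SW} found a solution which changes sign once.

Our first result covers the whole range, with no restriction on $\lambda$.

\begin{theorem}\label{T1}
Let $q\in(2,5)$, $\lambda>0$ and $\omega\ge0$. For every integer $k\ge0$, system \eqref{SPS} has a pair of radial solutions $(\pm u,\phi)$ such that $u$ changes sign exactly $k$ times in the radial variable.
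\end{theorem}

As in \cite{Ianni}, we reach $\R^3$ through the Dirichlet problem in the ball $\B_R$ of radius $R$,
\begin{equation}\label{ball}
-\Delta u+\omega u+\lambda\phi_uu-|u|^{q-1}u=0\ \mbox{ in }\B_R,\qquad u=0\ \mbox{ on }\partial\B_R,
\end{equation}
where $u$ is extended by zero in the definition of $\phi_u$.

\begin{theorem}\label{T2}
Let $q\in(2,5)$, $\lambda>0$ and $\omega\ge0$. For every $R>0$ and $k\ge0$, problem \eqref{ball} has a pair of radial solutions $\pm u$ with exactly $k$ changes of sign. Moreover there are $c,C>0$, depending only on $q,\lambda,\omega,k$, such that for $R\ge1$ every radial solution with $k$ changes of sign satisfies $|u|+|\nabla u|\le Ce^{-c\sqrt{|x|}}$. In particular its energy is bounded independently of $R$.
\end{theorem}

For $\lambda=0$ and $\omega>0$, M.~Tang \cite{Tang} proved the conjecture of Berestycki and Lions that there is exactly one pair of radial solutions for each number of nodes. One may therefore expect Theorem \ref{T1} to list all the radial solutions of \eqref{SPS}. This is false.

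\begin{theorem}\label{T3}
Let $\lambda>0$, $\omega\ge0$, $q\in(2,5)\setminus\{7/3\}$ and $m\ge1$. There is $k_m$ such that the following holds for every $k\ge k_m$.
\begin{itemize}
\item[i)] Let $q<7/3$. Given any sequence of $m+1$ signs, \eqref{SPS} has a radial solution with exactly $k$ changes of sign which takes the given signs, in the given order, at the $m+1$ outermost local maximum points of $r\mapsto|u(r)|$. In particular there are at least $2^m$ pairs of radial solutions with exactly $k$ changes of sign.
\item[ii)] Let $q>7/3$. For every radial solution with exactly $k$ changes of sign, each of the $m+1$ outermost nodal intervals contains exactly one local maximum point of $|u|$. Hence only alternating signs occur.
\end{itemize}
\end{theorem}

The proofs combine shooting with the Brouwer degree. For the local equation, shooting was used to prescribe the nodes in \cite{JK,MTW}. Our main tool is the identity \eqref{Pprime}, which gives a priori bounds without any information on the energy. It adds two Coulomb terms to a generalized Pohozaev function of the kind used in uniqueness proofs for positive solutions of local equations \cite{KL,KT,ShW}.

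Theorem \ref{T3} comes from the shape of solutions with many nodes, whose outer part consists of thin spherical layers. Put $V=\omega+\lambda\phi$. As in the work of Ambrosetti, Malchiodi and Ni \cite{AMN}, an isolated layer is in equilibrium at a critical point of $r^2V^{(q+3)/(2(q-1))}$. For SPS, solutions concentrating on a sphere were constructed in \cite{DW,Ruiz2} when $q<11/7$. The equilibrium condition reads $-rV'/V=4(q-1)/(q+3)$, while $-rV'/V\le1$, and this explains the exponent $7/3$. Below it, we show that the Coulomb repulsion keeps the outer layers so far apart that their signs can be chosen freely.

We do not decide whether uniqueness holds when $q\ge7/3$ or when $k$ is small. Theorem \ref{T3} does not cover $q=7/3$, and our $k_m$ is not explicit.

The paper is organized as follows. Section \ref{S2} introduces a class of broken solutions, called chains, and proves the identity. Section \ref{S3} contains the a priori bounds, from which Theorems \ref{T1} and \ref{T2} are deduced in Section \ref{S4}. In Section \ref{S5} we describe chains with many zeros, and in Section \ref{S6} we prove Theorem \ref{T3}.

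\section{Notations and preliminaries}\label{S2}

Throughout, $q\in(2,5)$ and
\[
a=\frac{2(q-1)}{q+3}\in\Big(\frac25,1\Big),\qquad b=\frac{a(2-a)}4,\qquad \gamma=\frac{2(q-2)}{q-1}>0,\qquad \nu=\frac{q+1}{q-1}.
\]
Note that $2a<1$ if and only if $q<7/3$. The letters $c,C$ denote positive constants which may change from line to line. We usually omit the index of a sequence.

Let $F$ be a continuous map from an open subset of $\R^N$ to $\R^N$, and let $S$ be a compact, relatively open subset of $F^{-1}(0)$. We write $\deg(F,S)$ for the Brouwer degree of $F$ on a small neighborhood of $S$. If $F_t$ is a homotopy and $S$ is a compact, relatively open subset of $\{(t,x):F_t(x)=0\}$, with slices $S_t$, then $\deg(F_t,S_t)$ does not depend on $t$.

For radial $u$ and $V=\omega+\lambda\phi_u$, our equations become
\begin{equation}\label{ode}
(ru)''=(V-|u|^{q-1})ru,\qquad (rV)''=-\lambda ru^2,\qquad u'(0)=V'(0)=0 .
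\end{equation}
Newton's formula gives $(r\phi_u)'=\int_r^Rsu^2\,ds$. Hence a solution of \eqref{ode} on $[0,R]$ satisfies $V=\omega+\lambda\phi_u$ if and only if $(rV)'(R)=\omega$. Set
\[
Y=r^{1-a/2}u,\qquad U=V+\frac b{r^2},\qquad f=r^{2a}U,\qquad D=r^a\frac d{dr}.
\]
The first equation in \eqref{ode} is then $D^2Y=fY-|Y|^{q-1}Y$. Therefore
\[
G:=\tfrac12(DY)^2-\tfrac12fY^2+\tfrac1{q+1}|Y|^{q+1}
\]
satisfies $G(0^+)=0$ and
\begin{equation}\label{Gprime}
G'=-\tfrac12f'Y^2=(1-a)b\,r^{a-1}u^2-\tfrac12r^{a+1}(2aV+rV')u^2 .
\end{equation}

\begin{defi}
A \emph{$k$-chain} on $[0,R]$, with coupling $\lambda\ge0$, consists of $u\in C([0,R])$, $V\in C^2([0,R])$ and points $0=r_{k+1}<r_k<\dots<r_1<r_0=R$ such that:
\begin{itemize}
\item[i)] on each \emph{cell} $I_j=[r_{j+1},r_j]$ the function $u$ is $C^2$, the equations \eqref{ode} hold, and $u>0$ in the interior; also $u(0)>0$ and $u'(0)=V'(0)=0$;
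\item[ii)] $Y'(r_j^+)=-Y'(r_j^-)\ge0$ at the \emph{joints} $r_1,\dots,r_k$;
\item[iii)] $V>0$ and $(rV)'(R)\ge0$.
\end{itemize}
\end{defi}

Cells and joints are numbered from the outside. If $u$ solves \eqref{ball} and has $k$ zeros in $(0,R)$, then $(|u|,V)$ is a $k$-chain. Joints at which $u\ne0$ will be needed only for Theorem \ref{T3}. By ii), $G$ is continuous across all joints.

For a chain we put $\alpha=u(0)$, $\beta=V(0)$ and $M(r)=\int_0^rs^2u^2ds$. We have $V'=-\lambda M/r^2\le0$ and $(rV)'\ge0$, so that
\[
\kappa:=-\frac{rV'}V=\frac{\lambda M}{rV}\in[0,1].
\]

\begin{lemma}\label{key}
Every chain with $u(R)=0$ satisfies
\[
\int_0^Rr^{a+1}Vu^2\,dr\le\int_0^Rr^{a-1}u^2\,dr .
\]
\end{lemma}

\begin{proof}
Let
\[
P=4G+4a\,r^{a-1}VM-\lambda r^{a-2}M^2=4G+(4a-\kappa)r^{a-1}VM .
\]
We differentiate, using \eqref{Gprime} and $V'=-\lambda M/r^2$. The terms in $Vu^2$ and in $Mu^2$ cancel, and with $c_a=a(1-a)(2-a)$ we find
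\begin{equation}\label{Pprime}
P'=c_a\,r^{a-1}u^2-4a(1-a)\,r^{a-2}VM-(5a-2)\,\lambda r^{a-3}M^2 .
\end{equation}
Now $5a-2>0$, $P(0^+)=0$, $G(R)\ge0$ and $\kappa\le1$. Hence
\[
(4a-1)R^{a-1}V(R)M(R)+4a(1-a)\int_0^Rr^{a-2}VM\le c_a\int_0^Rr^{a-1}u^2 .
\]
On the other hand $(r^{a-1}VM)'=r^{a+1}Vu^2-(1-a+\kappa)r^{a-2}VM$, so
\[
\int_0^Rr^{a+1}Vu^2\le R^{a-1}V(R)M(R)+(2-a)\int_0^Rr^{a-2}VM .
\]
Since $c_a\le\frac25\le4a-1$ and $(2-a)c_a\le4a(1-a)$, the lemma follows.
\end{proof}

Next we introduce scale invariant variables. Let $d\tau=U^{1/2}dr$, so that $\tau\to-\infty$ as $r\to0$. A dot denotes $d/d\tau$. Put
\begin{gather*}
y=U^{-\frac1{q-1}}u,\qquad z=f^{-\frac\nu2}DY=U^{-\frac\nu2}\Big(u'+\big(1-\tfrac a2\big)\frac ur\Big),\\
h=f^{-\nu}G=\frac{z^2}2-\frac{y^2}2+\frac{y^{q+1}}{q+1},\qquad
\eps=(r^2V+b)^{-\frac12},\qquad \mu=\frac{\lambda U^{1-\gamma}}{\eps V},\\
\chi=\frac{rf'}f=2a-\kappa-(2-\kappa)b\eps^2=\eps^2\big[(2a-\kappa)r^2V-2(1-a)b\big].
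\end{gather*}
Then $\eps\,d\tau=dr/r$, the function $\eps\le b^{-1/2}$ is decreasing, and $|\chi|\le2$. In each cell
\begin{gather}
\dot y=z-\frac{\eps\chi}{q-1}\,y,\qquad \dot z=y-y^q-\frac\nu2\,\eps\chi z,\qquad \dot h=-\eps\chi\Big(\frac{y^2}2+\nu h\Big),\label{sys}\\
\dot\kappa=-\eps\kappa(1-\kappa)+\mu y^2,\qquad \eps\mu\ge\lambda U^{-\gamma}.\label{kap}
\end{gather}
The functions $y,|z|,h$ are continuous at the joints. Since $\kappa\in[0,1]$,
\begin{equation}\label{slow}
|\dot F|\le C\eps F\quad\mbox{for every product $F$ of powers of $r,V,U$,}
\end{equation}
and this includes $\eps,f,\mu$. With $Z_0=(1-a)b/(2a)$ we have
\begin{equation}\label{inner}
\chi\le-(1-a)b\eps^2\quad\mbox{and}\quad G'\ge\tfrac12(1-a)b\,r^{a-1}u^2\qquad\mbox{where }r^2V\le Z_0 .
\end{equation}

A maximum point $\rho_j$ of $Y$ on $I_j$ is called a \emph{peak}. By the sign condition at the joints,
\[
z=0\quad\mbox{and}\quad y\ge1\quad\mbox{at a peak,}
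\]
provided $j\ge1$ or $u(R)=0$.

\begin{lemma}\label{hbound}
Let $J\subset(0,R]$ be an interval which contains at most $n$ joints, and assume $\inf_Jh\le1$. Then $y+|z|\le C(q,n)$ on $J$. In particular, every $k$-chain satisfies $y+|z|\le C(q,k)$ on $(0,R]$.
\end{lemma}

\begin{proof}
We claim that there is $h_0=h_0(q)\ge2$ such that $h\ge h_0$ cannot hold throughout a $\tau$-interval of length $1$ inside a cell. Otherwise take a sequence of such intervals, with midpoints $\bar\tau$ and $\Lambda^{q+1}:=h(\bar\tau)\to\infty$. By \eqref{sys}, a subsequence of $\Lambda^{-1}y(\bar\tau+\Lambda^{-(q-1)/2}s)$ converges locally uniformly to a nontrivial solution $w\ge0$ of $w''=-w^q$ on $\R$. This is impossible, because a nonnegative concave function on $\R$ is constant.

Thus every component of $\{h>h_0\}\cap J$ has $\tau$-length at most $n+1$. It has an endpoint where $h=h_0$, and $|\dot h|\le Ch$ on it. Gronwall's lemma bounds $h$, hence $y$ and $z$. The last statement follows because $h\to0$ as $r\to0$.
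\end{proof}

\begin{remark}\label{origin}
Suppose $\alpha,\beta\le C$. Integrating $(r^2u')'=r^2(V-u^{q-1})u$, we find $r_*=r_*(C)>0$ such that $\alpha/2\le u\le2\alpha$ and $Y'>0$ for $0<r\le\min\{r_*,R\}$. There is no joint in this interval. Together with Lemma \ref{hbound}, this bounds $u$ on $[0,R]$ by a constant depending only on $C,q,k$.
\end{remark}

\section{A priori bounds}\label{S3}

From now on $\lambda>0$ and $\omega\ge0$ are fixed. For $t\in[0,1]$ let
\[
\lambda_t=t\lambda,\qquad\omega_t=1-t+t\omega .
\]
A chain is \emph{$t$-closed} if its coupling is $\lambda_t$, $u(R)=0$ and $(rV)'(R)=\omega_t$. We will use the scaling
\begin{equation}\label{scale}
(u,V,R)\mapsto\big(L^{-\frac2{q-1}}u(\cdot/L),\ L^{-2}V(\cdot/L),\ LR\big).
\end{equation}
It maps chains to chains, multiplies the coupling by $L^{-2\gamma}$, and multiplies $(rV)'(R)$ by $L^{-2}$.

\begin{lemma}\label{alpha}
Every $k$-chain satisfies $\alpha^{q-1}\le C(q,k)(\beta+R^{-2})$.
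\end{lemma}

\begin{proof}
Otherwise \eqref{scale} gives a sequence of $k$-chains with $\alpha=1$, $\beta\to0$ and $R\to\infty$. Fix $T>r_*$. Eventually $r^2V\le Z_0$ on $(0,T]$. By \eqref{inner} and Remark \ref{origin} we get $G(T)\ge c$, with $c$ independent of $T$. Since $f(T)\le(b+Z_0)T^{2a-2}$, it follows that $h(T)\ge cT^{2(1-a)\nu}$. For large $T$ this contradicts Lemma \ref{hbound}.
\end{proof}

\begin{proposition}[Uniform bounds]\label{apriori}
Let $k\ge0$ and $R_*>0$. There are $c,C>0$ such that every $t$-closed $k$-chain with $t\in[0,1]$ and $R\ge R_*$ satisfies:
\begin{itemize}
\item[i)] $c\le\alpha\le C$ and $0<\beta\le C$;
\item[ii)] $y<1/4$ for $r\ge C$, and all the joints and peaks lie in $[c,C]$;
\item[iii)] $|u|+|u'|\le Ce^{-c\sqrt r}$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf STEP 1} {\it $\alpha$, $\beta$ and $u$ are bounded.}

By Lemma \ref{alpha} and Remark \ref{origin} it is enough to bound $\beta$. Suppose $\beta\to\infty$ and apply \eqref{scale} with $L=\sqrt\beta$. The new chains have $V(0)=1$ and $R\to\infty$. Their coupling $\tilde\lambda$ tends to $0$ because $\gamma>0$, and $(rV)'(R)\to0$. By Lemma \ref{alpha} and Remark \ref{origin}, $u$ is uniformly bounded, so $V\to1$ locally uniformly. Since $r^2V$ is increasing, eventually $r^2V\ge2$ for $r\ge2$. Lemma \ref{key} then gives
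\begin{equation}\label{weighted}
\int_0^Rr^{a+1}Vu^2\le2\int_0^2r^{a-1}u^2\le C .
\end{equation}
The function $(rV)'$ decreases from $1$ to $o(1)$. Let $s$ be a point where it equals $1/2$. On $[0,s]$ we have $V\ge(rV)'\ge1/2$, and therefore
\[
\frac12=\tilde\lambda\int_0^sru^2\le\tilde\lambda\Big(\int_0^1ru^2+2\int_0^Rr^{a+1}Vu^2\Big)\to0,
\]
a contradiction.

\smallskip\noindent
{\bf STEP 2} {\it If $y(\rho)\ge1/4$, then $\rho\le C$.}

We may assume $\rho\ge1$, so that $U(\rho)\le C$. By Lemma \ref{hbound}, $y$ is uniformly Lipschitz in $\tau$. Hence $y\ge1/8$ on an interval of $\tau$-length $c$ ending at $\rho$. By \eqref{slow}, the functions $r,V,U,\mu$ are comparable on this interval to their values at $\rho$.

If $t\le1/2$, then $V\ge\omega_t\ge1/2$. So \eqref{weighted} holds again, and it yields $\rho^{a+1}\le C$.

If $t\ge1/2$, we integrate the equation for $\kappa$ over the interval and get $\mu(\rho)\le C$. By \eqref{kap}, $U^{-\gamma}\le C\eps$ at $\rho$. Since $\eps\le b^{-1/2}$ and $U\le C$, both $U(\rho)$ and $\eps(\rho)$ are bounded away from zero. Thus $\rho=\eps^{-1}U^{-1/2}\le C$.

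\smallskip\noindent
{\bf STEP 3} {\it Conclusion.}

Since $r_j\le\rho_{j-1}$, Step 2 and Remark \ref{origin} give ii). At the innermost peak, $u^{q-1}\ge U\ge b\rho_k^{-2}\ge c$. On $[0,\rho_k]$ the function $u$ solves a linear equation with a bounded potential, so $u\le C\alpha$ there. Hence $\alpha\ge c$.

For $r\ge r_*$ we now have $rV\ge r_*V(r_*)\ge r_*\omega_t+\lambda_tM(r_*)\ge c$. So for $r\ge C$ there are no joints, $U\le2V$, $u^{q-1}\le V/2$, and
\[
(ru)''\ge\frac cr\,(ru).
\]
Comparison with $Ce^{-c'\sqrt r}$, for small $c'>0$, gives the decay of $u$. The bound for $u'$ follows from the equation.
\end{proof}

\begin{remark}\label{decay}
Every nontrivial radial solution of \eqref{SPS} also satisfies iii), with constants depending on the solution. Indeed, for large $r$ we have $V\ge c/r$, while $|u|\le C/r$ by the Strauss inequality. As $q>2$, the same comparison applies.
\end{remark}

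\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}\label{S4}

For $\alpha>0$, $\beta\in\R$ and $t\in[0,1]$ we solve
\begin{equation}\label{ivp}
\left\{\begin{array}{l}
(ru)''=(V^+-|u|^{q-1})ru,\qquad(rV)''=-\lambda_tru^2,\\
u(0)=\alpha,\quad V(0)=\beta,\quad u'(0)=V'(0)=0,
\end{array}\right.
\end{equation}
where $V^+=\max\{V,0\}$. Since $V$ is nonincreasing, $0\le V^+\le\beta^+$. Hence $u'^2+u^2+\frac2{q+1}|u|^{q+1}$ grows at most exponentially. The solution is therefore global, it depends continuously on $(t,\alpha,\beta)$, and the zeros of $u$ are simple.

Write $(Y,Y')=\varrho(\sin\Theta,\cos\Theta)$ with $\varrho>0$, $\Theta$ continuous and $\Theta(0^+)=0$. At a zero of $u$ we have $\Theta'=1$, so $\Theta$ crosses the multiples of $\pi$ only upwards. For given $k$ and $R$ define
\[
\Phi_t(\alpha,\beta)=\big(\Theta(R)-(k+1)\pi,\ (rV)'(R)-\omega_t\big).
\]
At a zero of $\Phi_t$ we have $V=\omega_t+\lambda_t\phi_u>0$, so the truncation is inactive. Thus the zeros of $\Phi_t$ correspond to the radial solutions of \eqref{ball}, with parameters $\lambda_t,\omega_t$, which have $u(0)>0$ and exactly $k$ zeros in $(0,R)$. For each of them $(|u|,V)$ is a $t$-closed $k$-chain.

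\begin{proposition}\label{degree}
The set $\{(t,\alpha,\beta):\Phi_t(\alpha,\beta)=0\}$ is compact, and $\deg(\Phi_t,\Phi_t^{-1}(0))=1$ for all $t\in[0,1]$.
\end{proposition}

\begin{proof}
Compactness follows from Proposition \ref{apriori} i), so we may take $t=0$. Then $V\equiv\beta$, and the second component of $\Phi_0$ is $\beta-1$. Replacing $\beta$ by $1+s(\beta-1)$, $s\in[0,1]$, in the first component does not change the zeros. Hence the degree equals that of the function
\[
g(\alpha)=\Theta(R)\big|_{t=0,\,\beta=1}-(k+1)\pi .
\]
As $\alpha\to0$ we have $u/\alpha\to r^{-1}\sinh r$, so $g<0$ for small $\alpha$. For large $\alpha$, Lemma \ref{alpha} shows that $u$ has more than $k+1$ zeros in $(0,R)$, so $g>0$. The degree is $1$.
\end{proof}

Theorem \ref{T2} follows from Proposition \ref{degree} with $t=1$ and from Proposition \ref{apriori} iii). Theorem \ref{T1} is then a consequence of the next result.

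\begin{proposition}\label{limit}
Let $R\to\infty$ along a sequence, and let $u_R$ be radial solutions of \eqref{ball} with exactly $k$ zeros in $(0,R)$. A subsequence converges in $C^2_{loc}$ to a radial solution $u$ of \eqref{SPS} with exactly $k$ zeros, all of them simple.
\end{proposition}

\begin{proof}
By Proposition \ref{apriori} i), a subsequence of the initial data converges, and the limit has $u(0)\neq0$. So $(u_R,V_R)$ converges in $C^2_{loc}$ to a solution $(u,V)$ of \eqref{ode}, and the zeros of $u$ are simple. By iii) and dominated convergence, $u\in H^1(\R^3)$ and $V=\omega+\lambda\phi_u$. Near each zero of $u$ there is eventually exactly one zero of $u_R$. By ii), the $k$ zeros of $u_R$ stay in a fixed compact set, and they can accumulate only at zeros of $u$. Hence $u$ has exactly $k$ zeros.
\end{proof}

\section{Chains with many zeros}\label{S5}

\begin{lemma}\label{epssmall}
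Consider a sequence of chains with $h(R)\le1$, along which the number of zeros of $u$ tends to infinity. Then $\eps(r_n)\to0$ for every fixed $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{hbound}, $h(r_n)\le C$. Suppose that $\eps(r_n)\ge c$ along a subsequence. Let $s$ be the largest point of $(0,r_n]$ with $s^2V(s)\le Z_0$. Since $r(r^2V)'\ge r^2V$, the ratio $r_n/s$ is bounded, and so is the $\tau$-length of $[s,r_n]$. By \eqref{sys} and Gronwall's lemma, $h\le C$ on $[s,r_n]$.

On $(0,s]$, \eqref{inner} gives $h\ge0$ and $\dot h\ge cy^2$. It follows that $h\le C$ on $(0,r_n]$ and that $\int y^2d\tau\le C$ over this interval. In particular $y$ is uniformly Lipschitz in $\tau$ there. Between two consecutive zeros there is a peak, so each such pair contributes at least $c$ to the integral. The number of zeros is then bounded, a contradiction.
\end{proof}

By Proposition \ref{apriori} and the inequality $U\ge b/r^2$, we can fix $R_k\ge1$ such that every $t$-closed $k$-chain with $R\ge R_k$ satisfies
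\begin{equation}\label{Rk}
0\le h(R)\le1/k,\qquad R\ge2\rho_0 .
\end{equation}
Put $A_j=y(r_j)+|z(r_j)|$. We call a function \emph{unimodal} on an interval if it is first nondecreasing and then nonincreasing.

\begin{defi}
Let $1\le m<n\le k$. A $t$-closed $k$-chain with $R\ge R_k$ is \emph{$(m,n)$-admissible} if:
\begin{itemize}
\item[a)] $u(r_j)=0$ for $m<j\le k$;
\item[b)] $Y$ is unimodal on each of the cells $I_0,\dots,I_{n-1}$;
\item[c)] for each $1\le j\le m$, either $u(r_j)=0$ or $A_j\le\eps(r_j)$.
\end{itemize}
\end{defi}

Let $y_*$ be the even positive solution of $\ddot y=y-y^q$ on $\R$ which vanishes at infinity. It is decreasing on $(0,\infty)$, and $y_*(0)^{q-1}=(q+1)/2$. We write $\tau_j=\tau(\rho_j)$.

\begin{lemma}[Profile of the outer cells]\label{profile}
Fix $m<n$, and consider a sequence of $(m,n)$-admissible $k$-chains with $k\to\infty$. Then:
\begin{itemize}
\item[i)] $\eps+|h|\to0$ uniformly on $[r_n,R]$;
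\item[ii)] for $j<n$, the $\tau$-distances from $\rho_j$ to both ends of $I_j$ tend to infinity, and $(y,z)(\tau_j+\cdot)\to(y_*,\dot y_*)$ locally uniformly;
\item[iii)] for $j<n$ and large $k$, $y+|z|\le Ce^{-|\tau-\tau_j|/4}$ on $I_j$.
\end{itemize}
\end{lemma}

\begin{proof}
i) By Lemmas \ref{hbound} and \ref{epssmall}, on $[r_n,R]$ the pair $(y,z)$ is bounded, $\eps\to0$ and $\dot h\to0$ uniformly. Suppose that $|h|$ reaches a value $\delta\in(0,1/6)$ along a subsequence. Since $h(R)\to0$, we have $\delta/2\le|h|\le\delta$ on an interval whose $\tau$-length tends to infinity. By b), this interval splits into at most $2n$ pieces, each contained in a cell, on which $z$ does not change sign.

Translating the longest piece, we obtain in the limit a bounded monotone solution $y\ge0$ of $\ddot y=y-y^q$ on $\R$, with $\delta/2\le|h|\le\delta$. Such a solution tends to an equilibrium. But the equilibria have $h=0$ and $h=-\frac{q-1}{2(q+1)}<-\frac16$, a contradiction.

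ii) At a peak $z=0$, $y\ge1$ and $h\to0$, so $y(\tau_j)\to y_*(0)$. By \eqref{sys} we get convergence to $(y_*,\dot y_*)$ on bounded intervals, up to the ends of the cell. At these ends $y\to0$, by a) and c), whereas $y_*>0$. So the ends go to infinity.

iii) We consider the part of the cell to the right of the peak, where $z\le0$. The other part is treated in the same way after reversing $\tau$. Fix $L$ with $y_*(L)^{q-1}<1/8$. At any point of this part where $y^{q-1}=1/8$, i) gives $z\le-c$, and hence $\dot y<0$. Therefore $y^{q-1}<1/8$ for $\tau\ge\tau_j+L$. There the function $\zeta=-z/y\ge0$ satisfies
\[
\dot\zeta=\zeta^2-1+y^{q-1}-\tfrac12\eps\chi\zeta ,
\]
so $\dot\zeta\le-1/2$ whenever $\zeta\le1/2$. As $\zeta$ remains nonnegative, we must have $\zeta>1/2$ except within $\tau$-distance $1$ of the end of the cell. Since $\dot y/y=-\zeta+o(1)$, the bound for $y$ follows.

Every unit subinterval of the cell contains a point where $|\dot y|$ is at most the maximum of $y$ on that subinterval. Together with \eqref{sys}, this gives the bound for $z$.
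\end{proof}

The next result says that, for $q<7/3$, the outer layers cannot form clusters.

\begin{proposition}[Separation]\label{separation}
Let $q<7/3$ and $m\ge1$. There are $n>m$ and $k_1$ such that every $1$-closed $(m,n)$-admissible $k$-chain with $k\ge k_1$ satisfies
\[
A_j<\eps(r_j)\qquad\mbox{for }1\le j\le m .
\]
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples with $n\to\infty$ and $k\to\infty$. Lemma \ref{profile} applies to any fixed number of outer cells. By \eqref{kap} and $\kappa\in[0,1]$, each sequence $\mu(\rho_j)$ is bounded. Put $\rho_{-1}=R$. Passing to a diagonal subsequence, we may assume that for every $j\ge0$
\[
\kappa(\rho_j)\to\kappa_j,\qquad\mu(\rho_j)\to\mu_j,\qquad\log(\rho_{j-1}/\rho_j)\to\ell_j\in[0,\infty].
\]
By \eqref{Rk}, $\ell_0>0$. Set
\[
\sigma=\tfrac12\int_\R y_*^2,\qquad d_j=\sigma\mu_j,\qquad N=\eps f^\nu,\qquad N_j=\sigma N(\rho_j).
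\]
By \eqref{kap}, $\kappa(\tau_j+s)\to\kappa_j+\mu_j\int_0^sy_*^2$ for every $s$. In particular $\kappa_j+d_j\le1$. By \eqref{slow}, the ratio of any of $N,\mu,V$ to its value at $\rho_j$ is $e^{o(1)|\tau-\tau_j|}$ on $I_j$. So Lemma \ref{profile} iii) allows dominated convergence in all the integrals below.

\smallskip\noindent
{\bf STEP 1} {\it The following four facts hold.}
\begin{itemize}
\item[(A)] $G(r_j)-G(r_{j+1})=N_j(\kappa_j-2a+o(1))$.
\item[(B)] Let $r_j$ be an end of $I_i$. If $A_j\le\eps(r_j)$, then $G(r_j)=o(N_i)$. In any case $G(r_j)\ge-o(N_i)$.
\item[(C)] If $\ell_j>0$, then $A_j=o(\eps(r_j))$.
\item[(D)] If $\ell_j=0$, then $\mu_j=\mu_{j-1}$ and $\kappa_j=\kappa_{j-1}-2d_{j-1}$.
\end{itemize}

For (A), integrate $\dot G=-\frac12\chi Ny^2$ over $I_j$. Here $\chi=2a-\kappa+o(1)$, and the odd function $\int_0^sy_*^2$ has zero integral against $y_*^2$.

For (B), let $d\to\infty$ be the $\tau$-distance from $r_j$ to $\rho_i$. If $A_j\le\eps(r_j)$, then
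\[
|G(r_j)|\le CA_j^2f(r_j)^\nu\le CA_jN(r_j)\le Ce^{-d/4+o(1)d}N_i .
\]
In the remaining case $u(r_j)=0$, and so $G(r_j)\ge0$.

For (C), one of the peaks adjacent to $r_j$ satisfies $|\log(\rho/r_j)|\ge c$. By \eqref{slow} and $\eps\,d\tau=dr/r$, its $\tau$-distance from $r_j$ is at least $c/\eps(r_j)$. Lemma \ref{profile} iii) gives $A_j\le Ce^{-c/\eps(r_j)}$.

For (D), \eqref{slow} gives $\mu_j=\mu_{j-1}$. Then integrate \eqref{kap} from $\tau_j$ to $\tau_{j-1}$, noting that $\int\eps\,d\tau\to\ell_j=0$.

\smallskip
We will prove by induction on $j\ge0$ that
\begin{equation*}
\ell_j>0,\qquad\kappa_j\le2a,\qquad\mu_j>0.\tag{$H_j$}
\end{equation*}
By (C), this contradicts the choice of the sequence. Note that $\ell_j>0$ implies $\kappa_j\le2a$, by (A), (B) and (C).

\smallskip\noindent
{\bf STEP 2} {\it $(H_0)$ holds.}

We know that $\ell_0>0$, so $\kappa_0\le2a<1$. The function $(rV)'=(1-\kappa)V$ has $\tau$-derivative $-V\mu y^2$ and equals $\omega$ at $R$. Integrating from $\rho_0$ to $R$ we find
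\[
\omega/V(\rho_0)\to1-\kappa_0-d_0 .
\]
If $\mu_0=0$, this limit is positive. Then $V(\rho_0)$ is bounded, and so is $U(\rho_0)$, because $V=(1-b\eps^2)U$. By \eqref{kap}, $\eps\mu\ge c$ at $\rho_0$. This is impossible, since $\eps\to0$ and $\mu(\rho_0)$ is bounded.

\smallskip\noindent
{\bf STEP 3} {\it $(H_{j-1})$ implies $\ell_j>0$.}

Suppose that $\ell_j=\dots=\ell_i=0$ for some $i\ge j$. By (D),
\begin{equation}\label{cluster}
\kappa_i=\kappa_{j-1}-2(i-j+1)d_{j-1}<2a .
\end{equation}
By (A) and (B),
\[
G(r_{i+1})=G(r_i)+N_i(2a-\kappa_i+o(1))\ge cN_i .
\]
In view of (B) and (C), this forces $\ell_{i+1}=0$. Hence, if $\ell_j=0$, then \eqref{cluster} holds for all $i\ge j$. As $d_{j-1}>0$, we get $\kappa_i<0$ for large $i$, which is absurd.

\smallskip\noindent
{\bf STEP 4} {\it $(H_{j-1})$ implies $\mu_j>0$.}

By Step 3, $\kappa_j\le2a$. Moreover $G(r_{j-1})$ and $G(r_j)$ are both $o(N_{j-1})$, so (A) gives $\kappa_{j-1}=2a$.

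Suppose $\mu_j=0$. Since $\mu_{j-1}>0$, \eqref{slow} gives $\ell_j=\infty$. Let $\eta>0$ satisfy $2a+3\eta<1$. Choose $L$ such that eventually $\int\mu y^2d\tau\le\eta$ over $[\tau_j,\tau_{j-1}-L]$. On this interval $\kappa\le2a+2\eta<1-\eta$, and therefore
\[
\dot\kappa\le-\eta\,\eps\kappa+\mu y^2 .
\]
The integral of $\eps$ over the interval tends to infinity. It follows that
\[
\kappa_{j-1}-d_{j-1}\le\lim\kappa(\tau_{j-1}-L)\le\eta .
\]
Letting $\eta\to0$, we get $d_{j-1}\ge2a$. But then $\kappa_{j-1}+d_{j-1}\ge4a>1$, a contradiction. The induction is complete.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}

We will use twice that
\begin{equation}\label{crit}
z=(1-a/2)\,\eps y\qquad\mbox{at a critical point of }u .
\end{equation}

\begin{proof}[Proof of part ii)]
Let $u$ be a radial solution with $k$ zeros $r_k<\dots<r_1$. By Remark \ref{decay}, $G$ and $h$ tend to $0$ at infinity. So $|u|$ is a $k$-chain with $h(R)\le1$ on a large interval $[0,R]$. By Lemma \ref{epssmall}, if $k$ is large, then $\eps$ is as small as we wish on $[r_{m+1},\infty)$. Since $2a>1\ge\kappa$, we have $\chi>0$ there. Thus $G$ decreases to $0$, and $h\ge0$ on $[r_{m+1},\infty)$.

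Each nodal interval contains a local maximum point of $|u|$. If one of the $m+1$ outermost intervals contained two, it would also contain a positive local minimum of $|u|$. At that point $|u|^{q-1}\le V$, so $y\le1$. By \eqref{crit},
\[
h\le y^2\Big(\frac{\eps^2}2-\frac12+\frac1{q+1}\Big)<0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of part i)]
Let $n$ be given by Proposition \ref{separation}, and fix $J\subset\{1,\dots,m\}$. Throughout, $k$ is larger than a constant depending only on $q,\lambda,\omega,m$, and $R\ge R_k$. ``Admissible'' means $(m,n)$-admissible. We will construct a solution with $k-|J|$ zeros. Its outermost local maximum points $x_0>\dots>x_m$ will be such that $u(x_{j-1})$ and $u(x_j)$ have the same sign exactly when $j\in J$. Since $k$ and $J$ are arbitrary and the equation is odd, this proves i).

We first observe that condition b) persists for chains close to an admissible one. By Lemma \ref{profile}, on the cells $I_0,\dots,I_{n-1}$ of an admissible chain we have $h>-1/6$, and $y<1/2$ at their ends. So $(y,z)\ne(1,0)$ on these cells. Hence in each of them $Y$ has exactly one critical point with $y\ge1$, and it is an interior nondegenerate maximum. This property is stable under small changes of the data and of the ends of the cell. It implies unimodality, since every local maximum of $Y$ on a cell is a critical point with $y\ge1$. Clearly b) is also preserved under limits.

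\smallskip\noindent
{\bf STEP 1} {\it Let $S_t$ be the set of zeros of $\Phi_t$ whose chain satisfies b). Then $\deg(\Phi_1,S_1)=1$.}

These chains are admissible, because all their joints are zeros. By Proposition \ref{degree} and the observation above, the set $\{(t,\alpha,\beta):(\alpha,\beta)\in S_t\}$ is compact and relatively open in the zero set of $\Phi$. So it suffices to show that $S_0=\Phi_0^{-1}(0)$.

For $t=0$ we have $\kappa\equiv0$. By Lemma \ref{epssmall}, $\chi=2a-2b\eps^2>0$ on $[r_n,R]$, so $G\ge G(R)>0$ there. Thus every critical point of $Y$ in $[r_n,R]$ has $y>1$ and is a strict maximum. This gives b).

\smallskip\noindent
{\bf STEP 2} {\it There is a $1$-closed admissible $k$-chain such that $Y'(r_j)=0<Y(r_j)$ for $j\in J$, while all the other joints are zeros.}

For $\vartheta\in[0,\pi/2]$ put $\vartheta_j=\vartheta$ if $j\in J$, and $\vartheta_j=0$ otherwise. Consider the open set
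\[
\Omega=\{(\alpha,\beta,s_1,\dots,s_m):\ \alpha>0,\ \beta\in\R,\ R>s_1>\dots>s_m>0\}.
\]
Given a point of $\Omega$, we solve \eqref{ivp} with $t=1$, with one modification. At each $s_j$ we restart the solution after increasing $\Theta$ by $2\vartheta_j$, keeping $\varrho,V,V'$ unchanged. This defines a continuous homotopy $\Psi_\vartheta:\Omega\to\R^{m+2}$ with components
\[
\Theta(R)-(k+1)\pi,\qquad(rV)'(R)-\omega,\qquad\Theta(s_j^-)+\vartheta_j-(k+1-j)\pi\quad(1\le j\le m).
\]

At a zero of $\Psi_\vartheta$ we have $\Theta(s_j^\pm)=(k+1-j)\pi\pm\vartheta_j$. Hence
\[
|Y|(s_j^\pm)=\varrho\sin\vartheta_j,\qquad|Y|'(s_j^\pm)=\pm\varrho\cos\vartheta_j .
\]
Away from the points $s_j$, the angle crosses multiples of $\pi$ only upwards. So $u$ has exactly $k-m$ zeros in $(0,s_m)$, and none in $(s_m,R)\setminus\{s_1,\dots,s_{m-1}\}$. As before, $V=\omega+\lambda\phi_u>0$. Thus $(|u|,V)$ is a $1$-closed $k$-chain which satisfies a), with $r_j=s_j$ for $1\le j\le m$.

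Let $T\subset[0,\pi/2]\times\Omega$ be the set of zeros of $\Psi$ whose chain satisfies b) and $A_j\le\eps(r_j)$ for all $1\le j\le m$. These chains are admissible.

The set $T$ is compact. Its defining conditions are closed. By Proposition \ref{apriori}, $(\alpha,\beta)$ stays in a compact set and $s_m\ge c$. The lengths of $I_0,\dots,I_{m-1}$ are bounded below, because on each of them $y$ goes from below $1/2$ to at least $1$, with $|dy/dr|\le C$.

The set $T$ is also relatively open in the zero set of $\Psi$. Indeed b) persists, and the inequalities $A_j\le\eps(r_j)$ are strict on $T$ by Proposition \ref{separation}. Consequently $\deg(\Psi_\vartheta,T_\vartheta)$ does not depend on $\vartheta$.

For $\vartheta=0$ there are no jumps, and the first two components of $\Psi_0$ are $\Phi_1(\alpha,\beta)$. For $(\alpha,\beta)$ near $S_1$, let $r_j(\alpha,\beta)$ be the unique point where $\Theta=(k+1-j)\pi$. It depends continuously on $(\alpha,\beta)$. By Proposition \ref{separation}, $T_0$ is the whole graph of $(r_1,\dots,r_m)$ over $S_1$. The $(j+2)$-th component of $\Psi_0$ has the sign of $s_j-r_j(\alpha,\beta)$. So a linear homotopy, which does not move the zeros, joins $\Psi_0$ to
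\[
\big(\Phi_1(\alpha,\beta),\ s_1-r_1(\alpha,\beta),\dots,\ s_m-r_m(\alpha,\beta)\big).
\]
By the product formula and Step 1, $\deg(\Psi_0,T_0)=\deg(\Phi_1,S_1)=1$. Hence $T_{\pi/2}\ne\emptyset$, and any of its points gives the required chain.

\smallskip\noindent
{\bf STEP 3} {\it Conclusion.}

The chain of Step 2 is $C^2$ across the joints $r_j$ with $j\in J$. Changing its sign at each zero, we obtain a solution $u_R$ of \eqref{ball} with exactly $k-|J|$ zeros in $(0,R)$. For $1\le j\le m$, it has the same sign on $I_{j-1}$ and $I_j$ exactly when $j\in J$.

By Lemma \ref{profile} i), $\eps$ and $|h|$ are small on $[r_{m+1},R]$. By \eqref{crit}, at a critical point of $u_R$ in this interval, $y$ is close either to $0$ or to $y_*(0)$. Since $u_R''=(V-|u_R|^{q-1})u_R$ there, such a point is a nondegenerate local minimum of $|u_R|$ in the first case, and a nondegenerate local maximum in the second.

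By Lemma \ref{profile} ii) and iii), the maxima lie in small $\tau$-neighborhoods of the peaks. Each of these neighborhoods contains a maximum and no minimum. So each of the cells $I_0,\dots,I_m$ contains exactly one local maximum point of $|u_R|$. By Proposition \ref{apriori} ii), these points stay bounded as $R\to\infty$.

Now keep $k$ fixed and let $R\to\infty$. By Proposition \ref{limit}, a subsequence converges in $C^2_{loc}$ to a solution $u$ of \eqref{SPS} with exactly $k-|J|$ changes of sign. The zeros $r_{m+1}$ converge to a zero $\bar r$ of $u$. The bounds on $\eps$ and $|h|$ pass to the limit, so all the critical points of $u$ in $(\bar r,\infty)$ are nondegenerate. Therefore the local maximum points of $|u|$ in $(\bar r,\infty)$ are exactly the limits of the $m+1$ points found above. These limits are distinct, and the signs are preserved. This is the solution we were looking for.
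\end{proof}

\end{document}
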